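\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{$J$-sets of finite codimension and hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be a cyclic vector for a bounded operator $T$ on a real or complex Banach space $X$. Extending the Bourdon-Feldman theorem, Costakis and Manoussos proved that $T$ is hypercyclic as soon as the extended limit set $J(x)$ has an interior point. We show that interior points are not needed. Assume that $p(T)$ has dense range for every non-zero polynomial $p$; this follows from their hypothesis and is necessary for hypercyclicity. Then either $J(x)=X$ and $T$ is hypercyclic, or $J(x)$ is a $Z$-set, that is, every continuous image of a finite dimensional cube can be pushed off it by an arbitrarily small perturbation. Likewise, the closure of any orbit is either $X$ or a $Z$-set. In particular, an orbit whose closure contains a sphere, a hyperplane or a piece of a $C^1$ submanifold of finite codimension is dense.
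\end{abstract}

\maketitle

\section{Introduction}

Let $X\neq\{0\}$ be a Banach space over $\K=\R$ or $\C$ and let $T$ be a bounded linear operator on $X$. We write $Orb(T,x)=\{T^nx:n\geq 0\}$, and $\T$ for the unit circle. A vector $x$ is cyclic if its orbit spans a dense subspace. If the orbit itself is dense, $x$ and $T$ are called hypercyclic. For background we refer to the books \cite{BM}, \cite{GEP}. The extended limit set of $x$ is
\[
J(x)=\Big\{\lim_{k\to\infty}T^{n_k}x_k:\ x_k\to x,\ \ 0<n_1<n_2<\cdots,\ \text{the limit exists}\Big\}.
\]

Bourdon and Feldman \cite{BF} proved that a somewhere dense orbit is dense. Costakis and Manoussos \cite[Theorem 4.1 and Corollary 4.6]{CM} extended this as follows: \textit{if $x$ is cyclic and $J(x)$ has non-empty interior, then $J(x)=X$ and $T$ is hypercyclic}. By an example of Azimi and M\"uller \cite{AM}, cyclicity cannot be dropped. Another line of work, going back to Le\'on-Saavedra and M\"uller \cite{LM}, enlarges the orbit by a set $\Gamma$ of scalars. Charpentier, Ernst and Menet \cite{CEM} determined the sets $\Gamma$ for which density, or somewhere density, of $\Gamma\, Orb(T,x)$ always forces $x$ to be hypercyclic; see \cite{CE} for sets of vectors and \cite{LRY} for $F$-spaces. All these theorems start from a set whose closure has an interior point.

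Our aim is to replace the interior point by a much weaker requirement, a topological form of finite codimension. A closed set $F$ is a $Z$-set if every continuous map from a finite dimensional cube into $X$ is a uniform limit of continuous maps which avoid $F$. For cubes of dimension zero this says only that $F$ has empty interior. Spheres, hyperplanes and $C^1$ submanifolds of finite positive codimension have empty interior, but no $Z$-set contains them. Consider also the condition
\begin{equation*}
p(T)\text{ has dense range for every non-zero polynomial }p\in\K[t].\tag{D}
\end{equation*}
For complex spaces (D) means that $T^*$ has no eigenvalue. It holds for every hypercyclic operator, and it follows from the hypothesis of Costakis and Manoussos. Our main result, Theorem \ref{main}, is the following: \textit{if $T$ satisfies \textup{(D)}, $x$ is cyclic and $J(x)$ is not a $Z$-set, then $J(x)=X$ and $T$ is hypercyclic}. It strengthens the Bourdon-Feldman theorem as well: \textit{under \textup{(D)}, every orbit is dense or has a $Z$-set as its closure}. Simple examples show that (D) cannot be omitted and that subspaces of infinite codimension do not suffice.

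The proof does not use the Bourdon-Feldman theorem. The idea of producing a circle-valued function on the non-zero vectors $p(T)x$ and studying it by homotopy comes from \cite{LM}; it was developed in \cite{Sh}, \cite[Chapter 3]{BM} and \cite{CEM}. In those works the relevant group is given in advance and a winding number ends the proof. Here the group has to be extracted from $J(x)$, and its characters are excluded by potential theory.

In section 2 we collect what we need about $J$-sets and $Z$-sets. In section 3 we associate a locally compact abelian group with $J(x)$, and we lift its characters to additive functions on polynomials. In section 4 we prove that these functions vanish. Section 5 contains the main theorem, its consequences and the examples. We close with some open problems in section 6.

\section{Preliminaries and basic notions}

Items (i) and (iii) below are Lemma 2.5 and part of Theorem 3.1 in \cite{CM}. Item (ii) is immediate from the definition.

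\begin{lemma}\label{basic}
\textup{(i)} If $z_n\to z$, $y_n\to y$ and $y_n\in J(z_n)$ for all $n$, then $y\in J(z)$.

\textup{(ii)} $J(z)\subset J(Tz)$, and $p(T)J(z)\subset J(p(T)z)$ for every polynomial $p$.

\textup{(iii)} If $X$ is separable, $T$ is hypercyclic if and only if $J(z)=X$ for all $z$.
\end{lemma}

\begin{definition}
A closed set $F\subset X$ is a \textit{$Z$-set} if, for every $d\geq0$, the continuous maps $[0,1]^d\to X\setminus F$ are dense in $C([0,1]^d,X)$.
\end{definition}

This notion and the next proposition are standard in infinite dimensional topology, see \cite{vM}. We include the short proof.

\begin{proposition}\label{Z}
A closed set $F\subset X$ is not a $Z$-set in each of the following cases.
\begin{enumerate}
\item[(a)] $F$ has non-empty interior.
\item[(b)] $B\setminus F$ is disconnected for some open ball $B$.
\item[(c)] $F$ contains a graph $\{m+\varphi(m):m\in V\}$, where $X=M\oplus E$ is a direct sum of closed real subspaces, $\dim E<\infty$, $V$ is a non-empty open subset of $M$ and $\varphi:V\to E$ is continuous.
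\end{enumerate}
On the other hand, $F$ is a $Z$-set if it lies in a closed subspace of infinite codimension, or in a countable union of $Z$-sets.
\end{proposition}

\begin{proof}
In case (a) take $d=0$. In case (b), every path close to a segment joining two components of $B\setminus F$ meets $F$. In case (c) fix $m_0\in V$ and put $\gamma(e)=m_0+\varphi(m_0)+e$ on the closed unit ball of $E$, which is homeomorphic to a cube. If a continuous map $\gamma_M+\gamma_E$, with components in $M$ and $E$, is close to $\gamma$, then $e\mapsto e-\gamma_E(e)+\varphi(\gamma_M(e))$ maps this ball into itself. At a fixed point, given by Brouwer's theorem, $\gamma_M+\gamma_E$ meets the graph.

Now let $F$ lie in a subspace $Y$ of infinite codimension. Approximate a given map by a piecewise affine one, with values in a finite dimensional space $E$, and add a small vector outside $Y+E$. The result avoids $Y$. Finally, the maps avoiding a given $Z$-set form a dense open subset of $C([0,1]^d,X)$, so the last assertion follows from Baire's theorem.
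\end{proof}

The next lemma is essentially \cite[Lemma 3.2]{CM}.

\begin{lemma}\label{eigen}
Let $x$ be cyclic and suppose that \textup{(D)} fails. Then there is a non-zero continuous $\K$-linear map $f:X\to\C$ such that $|f|$ is constant on $J(x)$. In particular $J(x)$ has empty interior.
\end{lemma}

\begin{proof}
The continuous $\K$-linear maps $X\to\C$ form a complex vector space, on which $f\mapsto f\circ T$ acts linearly. By the Hahn-Banach theorem, some non-zero polynomial in this map is not injective. Hence $f\circ T=\lambda f$ for some $f\neq0$ and $\lambda\in\C$. Since $x$ is cyclic, $f(x)\neq0$. Every $y\in J(x)$ therefore satisfies $|f(y)|=\lim_n|\lambda|^n|f(x)|$. Clearly $|f|$ is not constant on any non-empty open set.
\end{proof}

If (D) holds, the Cayley-Hamilton theorem shows that no proper closed invariant subspace has finite codimension. In particular $X$ is infinite dimensional. If moreover $x$ is cyclic, then $p(T)x$ is cyclic, hence non-zero, for every $p\neq0$. Thus
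\[
\|p\|_x=\|p(T)x\|
\]
is a norm on $\K[t]$. \textit{Convergence of polynomials always refers to this norm}, and we put $\PP=\K[t]\setminus\{0\}$. We shall constantly use that
\begin{equation}\label{norm}
\|pq\|_x\leq\|p(T)\|\,\|q\|_x,\qquad p\,\K[t]\text{ is dense in }\K[t]\text{ for every }p\in\PP.
\end{equation}
Multiplication need not be jointly continuous. However, if $a_j\to a$ with bounded degrees, then $a_j(T)\to a(T)$ in operator norm, so $a_jp_j\to ap$ whenever $p_j\to p$.

\begin{lemma}\label{cube}
Assume \textup{(D)}, let $x$ be cyclic and let $F$ be a closed set which is not a $Z$-set. There are a compact set $K\subset\PP$ of polynomials of bounded degree and $0<\epsilon<\|x\|$ with the following property: if $\|p-1\|_x<\epsilon$, then $(ap)(T)x\in F$ for some $a\in K$.
\end{lemma}

\begin{proof}
There are $\gamma\in C([0,1]^d,X)$ and $\eta>0$ such that every continuous map within $3\eta$ of $\gamma$ meets $F$. Since $x$ is cyclic, piecewise affine interpolation gives a continuous family of polynomials $a_s$, $s\in[0,1]^d$, of degree at most some $N$, with $\|a_s(T)x-\gamma(s)\|<\eta$. After adding the same small non-zero multiple of $t^{N+1}$ to each $a_s$, we have $a_s\neq0$ and $\|a_s(T)x-\gamma(s)\|<2\eta$. Let $K=\{a_s\}$ and choose $0<\epsilon<\|x\|$ with $\epsilon\max_s\|a_s(T)\|<\eta$. If $\|p-1\|_x<\epsilon$, the map $s\mapsto(a_sp)(T)x$ is within $3\eta$ of $\gamma$, so it meets $F$.
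\end{proof}

\section{A locally compact group associated with $J(x)$}

In this section and the next, $T$ satisfies (D) and $x$ is cyclic. For $p,q\in\PP$ we write
\[
p\sim q\quad\text{if}\quad q(T)x\in J(p(T)x).
\]
Since $x$ is cyclic, this means that there are $p_k\in\PP$ and $n_1<n_2<\cdots$ with $p_k\to p$ and $t^{n_k}p_k\to q$. By Lemma \ref{basic}(i) the relation is closed in $\PP\times\PP$. In both sections we also assume the following.

\medskip
\noindent\textbf{(H)} \textit{There are a compact set $K\subset\PP$ of polynomials of bounded degree and $0<\epsilon<\|x\|$ such that, whenever $\|p-1\|_x<\epsilon$, we have $1\sim ap$ for some $a\in K$.}

\begin{lemma}\label{group}
The relation $\sim$ is an equivalence relation compatible with multiplication, and $Q=\PP/\!\sim$ is an abelian group.
\end{lemma}

\begin{proof}
We first show that, for $a,p,q\in\PP$,
\begin{equation}\label{cancel}
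p\sim q\iff ap\sim aq.
\end{equation}
The direct implication is Lemma \ref{basic}(ii). For the converse choose $c_j\in\PP$ with $c_ja\to1$. Then $c_jap\sim c_jaq$, and the two sides tend to $p$ and $q$ by \eqref{norm}. Next we show that
\begin{equation}\label{euclid}
p\sim q\ \text{ and }\ p\sim r\quad\Longrightarrow\quad q\sim r.
\end{equation}
Let $p_k\to p$ and $t^{n_k}p_k\to q$. From $p\sim r$ and Lemma \ref{basic}(ii) we get $t^{n_k}p_kp\sim p_kr$. In the limit $qp\sim pr$, and \eqref{cancel} gives $q\sim r$.

By (H) there is at least one pair $p\sim q$. Then $q\sim q$ by \eqref{euclid}, so \eqref{cancel} gives $1\sim1$ and $a\sim a$ for all $a\in\PP$. A reflexive relation satisfying \eqref{euclid} is an equivalence relation, and by \eqref{cancel} it is compatible with multiplication. Finally, given $p\in\PP$, choose $c$ with $\|cp-1\|_x<\epsilon$. By (H), $1\sim acp$ for some $a\in K$, so the class of $p$ is invertible.
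\end{proof}

Let $\pi:\PP\to Q$ be the quotient map.

\begin{proposition}\label{LCA}
There is a locally compact Hausdorff group topology on $Q$ for which $\pi$ is continuous.
\end{proposition}

\begin{proof}
For $0<\delta\leq\epsilon$ put $B_\delta=\{p:\|p-1\|_x<\delta\}\subset\PP$ and $N_\delta=\pi(B_\delta)\pi(B_\delta)^{-1}$. These sets are symmetric and nested, and they contain the identity.

\textit{Claim 1. If $r_j\to r$ in $\PP$, then for each $\delta$ we have $\pi(r_j)\pi(r)^{-1}\in N_\delta$ for large $j$.} Choose $c$ with $cr\in B_\delta$. Then $cr_j\in B_\delta$ for large $j$, and $\pi(r_j)\pi(r)^{-1}=\pi(cr_j)\pi(cr)^{-1}$.

\textit{Claim 2. If $p_j\to p$ in $\PP$, then along a subsequence there are $a_j\to a$ in $\PP$, of bounded degrees, with $\pi(a_j)=\pi(p_j)^{-1}$ and $\pi(a)=\pi(p)^{-1}$.} Choose $c$ with $cp\in B_\epsilon$. For large $j$, (H) gives $d_j\in K$ with $1\sim d_jcp_j$. Pass to a subsequence with $d_j\to d\in K$. Since $\sim$ is closed, $1\sim dcp$. Take $a_j=d_jc$ and $a=dc$.

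\textit{Claim 3. For each $\delta$ there is $\delta'$ with $N_{\delta'}N_{\delta'}\subset N_\delta$.} Otherwise there are sequences $p_j,q_j,p_j',q_j'$ tending to $1$ with
\[
g_j=\pi(p_j)\pi(q_j)^{-1}\pi(p_j')\pi(q_j')^{-1}\notin N_\delta.
\]
Apply Claim 2 once to $q_j$ and $q_j'$, and twice in succession to $p_j$ and $p_j'$. Along a subsequence, each of the four factors is then represented by a convergent sequence of bounded degree whose limit is equivalent to $1$. Multiplying these sequences, we obtain $g_j=\pi(r_j)$ with $r_j\to r\sim1$. This contradicts Claim 1.

By Claim 3 the sets $N_\delta$ form a base of neighborhoods of the identity for a group topology, and by Claim 1 the map $\pi$ is continuous. If $\pi(r)$ lies in every $N_\delta$, then $rq_j\sim p_j$ with $p_j,q_j\to1$, whence $r\sim1$. So the topology is Hausdorff. By (H), $N_\epsilon$ is contained in the compact set $\pi(K)^{-1}\pi(K)$.
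\end{proof}

We call $u:\PP\to\R$ \textit{additive} if $u(pq)=u(p)+u(q)$ for all $p,q\in\PP$.

\begin{corollary}\label{lift}
If $Q$ is not trivial, there is a continuous additive function $u:\PP\to\R$ which is not identically zero.
\end{corollary}

\begin{proof}
The continuous characters of a locally compact Hausdorff abelian group separate its points \cite[1.5.2]{Ru}. Let $\chi:Q\to\T$ be a non-trivial one. The space $\PP$ is the complement of a point in an infinite dimensional normed space, so it is simply connected and locally path connected. Hence $\chi\circ\pi=\exp(iu)$ with $u$ continuous and $u(1)=0$. For fixed $q$, the function $p\mapsto u(pq)-u(p)-u(q)$ is continuous, takes values in $\{w\in\R:\exp(iw)=1\}$ and vanishes at $p=1$. So it vanishes identically.
\end{proof}

\section{Additive functions on polynomials}

We keep the assumptions of section 3 and prove the following theorem.

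\begin{theorem}\label{rigid}
Every continuous additive function $u:\PP\to\R$ is identically zero.
\end{theorem}

Fix such a function $u$. For $b\in\C$ put $\omega_b=t-b$ if $\K=\C$, and $\omega_b=(t-b)(t-\bar b)$ if $\K=\R$. Let $\nu\in\{1,2\}$ be the degree of $\omega_b$ and define
\[
U(b)=u(\omega_b)/\nu .
\]
The function $U$ is continuous on $\C$, and $U(\bar b)=U(b)$ in the real case. On non-zero constants $u$ is a continuous homomorphism into $\R$, so $u(c)=\kappa\log|c|$ for some $\kappa\in\R$. If $p\in\PP$ has leading coefficient $c$, factorization gives
\begin{equation}\label{roots}
u(p)=\kappa\log|c|+\sum_{p(b)=0}U(b).
\end{equation}
Here and below, sums run over complex zeros counted with multiplicity. Since $\omega_b/\omega_b(0)\to1$ as $|b|\to\infty$, we also have
\begin{equation}\label{infty}
U(b)=\kappa\log|b|+o(1)\qquad(|b|\to\infty).
\end{equation}
We shall show that $U$ is harmonic, first off the unit circle and then across it. The dynamics enters through the next lemma.

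\begin{lemma}\label{limit}
Let $1\sim v$. There are $n_1<n_2<\cdots$ with the following property. If $p_k,q_k,p,q\in\K[t]$ satisfy $p_k(T)\to p(T)$ and $q_k(T)\to q(T)$ in operator norm, and $p+qv\neq0$, then $u(p_k+q_kt^{n_k})\to u(p+qv)$.
\end{lemma}

\begin{proof}
Choose $w_k\to1$ with $t^{n_k}w_k\to v$. By \eqref{norm}, $(p_k+q_kt^{n_k})w_k\to p+qv$. In particular $p_k+q_kt^{n_k}\neq0$ for large $k$. Now use additivity, continuity and $u(w_k)\to0$.
\end{proof}

\begin{lemma}\label{zeros}
Let $m_k\to\infty$. Let $p_k,q_k\in\PP$ have degree $O(m_k)$, the same leading coefficient for each $k$, and all their zeros in a fixed disk. If $m_k^{-1}\log|p_k/q_k|\to0$ almost everywhere in $\C$, then $m_k^{-1}(u(p_k)-u(q_k))\to0$.
\end{lemma}

\begin{proof}
The functions $m_k^{-1}\log|p_k/q_k|$ are combinations of translates of $\log|z|$, with bounded sum of absolute values of the coefficients. Hence they are bounded in $L^2$ on each compact set, and so they tend to $0$ in $L^1_{\rm loc}$. For $\varphi\in C_c^\infty(\C)$ it follows that
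\[
\frac1{m_k}\Big(\sum_{p_k(b)=0}\varphi(b)-\sum_{q_k(b)=0}\varphi(b)\Big)=\frac1{2\pi m_k}\int_\C\log|p_k/q_k|\,\Delta\varphi\longrightarrow0 .
\]
Approximate $U$ by such functions $\varphi$, uniformly on the disk, and use \eqref{roots}.
\end{proof}

\begin{lemma}\label{off}
The function $U$ is harmonic on $\C\setminus\T$.
\end{lemma}

\begin{proof}
Fix $b\notin\T$ and $0<r<R$ such that the closed disk of center $b$ and radius $R$ misses $\T$. Let $M(\rho)$ be the mean of $U$ on the circle $|z-b|=\rho$. It suffices to show that $M(r)=M(R)$, since letting $r\to0$ then gives the mean value property.

Let $E$ be the union of the closed disks of radius $R$ centered at the zeros of $\omega_b$. For $\rho\in\{r,R\}$ and $m\geq1$ define
\begin{gather*}
f_{\rho,m}=\prod_{j=1}^m\omega_{b+\rho\exp(2\pi ij/m)}=\prod_{\omega_b(\beta)=0}\big((t-\beta)^m-\rho^m\big),\\
\psi_\rho(z)=\sum_{\omega_b(\beta)=0}\log\max(|z-\beta|,\rho).
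\end{gather*}
As $m\to\infty$ we have
\begin{equation}\label{flim}
m^{-1}u(f_{\rho,m})\to\nu M(\rho),\qquad m^{-1}\log|f_{\rho,m}|\to\psi_\rho\ \text{ a.e.}
\end{equation}
Choose $c>0$ with $c\|\omega_\zeta(T)\|\leq1/2$ for all $\zeta\in E$. Then $\|c^mf_{\rho,m}(T)\|\leq2^{-m}$.

Put $\ell(z)=L\log|z|$ if $|b|<1$, and $\ell(z)=-L\log|z|$ if $|b|>1$. Here the integer $L\geq3$ is taken so large that $\ell<\log c+\nu\log r$ on $E$. Since $\psi_\rho\geq\nu\log r$ everywhere and $\psi_r=\psi_R$ off $E$, we have
\begin{equation}\label{max}
\max(\ell,\log c+\psi_R)-\max(\ell,\log c+\psi_r)=\psi_R-\psi_r\quad\text{on }\C\setminus\{0\}.
\end{equation}

Take the sequence $(n_k)$ of Lemma \ref{limit} for $v=1$, and let $m_k=\lfloor n_k/L\rfloor$; we may assume $m_k\geq1$. Put $(A_k,B_k)=(t^{n_k},1)$ if $|b|<1$, and $(A_k,B_k)=(1,t^{n_k})$ if $|b|>1$. Define
\[
g_{\rho,k}=A_k+B_k\,c^{m_k}f_{\rho,m_k}.
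\]
In both cases Lemma \ref{limit} gives
\begin{equation}\label{gzero}
u(g_{\rho,k})\to u(1)=0 .
\end{equation}

The polynomial $g_{\rho,k}$ has degree $O(m_k)$. Its leading coefficient does not depend on $\rho$, because $\nu m_k<n_k$. There is $R_0>1$ such that $1\leq c|\omega_\zeta(z)|<|z|^3$ for $|z|\geq R_0$ and $\zeta\in E$. For such $z$ we get $1\leq|c^{m_k}f_{\rho,m_k}(z)|<|z|^{n_k}$. So all zeros of $g_{\rho,k}$ lie in the disk $|z|<R_0$.

The set where $\ell=\log c+\psi_\rho$ is contained in finitely many sets $|z^{\pm L}|=|h(z)|$, with $h$ a non-zero polynomial of degree at most $2$. Hence it has measure zero. Since $m_k^{-1}\log|A_k/B_k|\to\ell$, it follows from \eqref{flim} that
\[
m_k^{-1}\log|g_{\rho,k}/B_k|\to\max(\ell,\log c+\psi_\rho)\quad\text{a.e.}
\]
By this, \eqref{flim} and \eqref{max}, Lemma \ref{zeros} applies to $p_k=g_{R,k}f_{r,m_k}$ and $q_k=g_{r,k}f_{R,m_k}$. In view of \eqref{flim} and \eqref{gzero}, its conclusion is $M(r)=M(R)$.
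\end{proof}

To cross the circle we use a classical differential equation satisfied by the roots of a polynomial, see \cite{St}. It involves only real parameters, so it serves for both scalar fields. For a polynomial $g$ of degree at least $3$ and $s=(s_0,s_1,s_2)\in\R^3$ write
\[
g^s=g+s_0+s_1t+s_2t^2,\qquad \partial_j=\partial/\partial s_j,\qquad \DD=\partial_0\partial_2-\partial_1^2 .
\]

\begin{lemma}\label{PDE}
\textup{(i)} Let $D$ be a closed disk with no zero of $g$ on its boundary, and let $W$ be real and harmonic near $D$. Then the sum of $W$ over the zeros of $g^s$ in $D$ is, near $s=0$, a smooth function annihilated by $\DD$.

\textup{(ii)} Let $b_0$ be a simple non-real zero of $g$ and let $b(s)$ be the zero of $g^s$ near $b_0$. If $W$ is continuous near $b_0$ and $\DD(W\circ b)=0$ near $s=0$ in the sense of distributions, then $W$ is harmonic near $b_0$.
\end{lemma}

\begin{proof}
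(i) Write $W=\operatorname{Re}\Phi$ with $\Phi$ holomorphic near $D$. The sum of $\Phi$ over the zeros is $S(s)=\frac1{2\pi i}\oint_{\partial D}\Phi\,(g^s)'/g^s\,dz$. Since $\partial_j\big((g^s)'/g^s\big)=(z^j/g^s)'$, an integration by parts gives
\[
\partial_l\partial_jS=\frac1{2\pi i}\oint_{\partial D}\frac{\Phi'(z)\,z^{j+l}}{g^s(z)^2}\,dz .
\]
This depends only on $j+l$, so $\DD S=0$.

(ii) Implicit differentiation gives $\partial_jb=-b^j/(g^s)'(b)$. Hence $\partial_0b\,\partial_2b=(\partial_1b)^2$. Also $\DD b=0$, by the computation in (i) with $\Phi(z)=z$. So, for smooth $W$, only the mixed second derivative survives in the chain rule:
\[
\DD(W\circ b)=\frac{b^2+\bar b^2-2|b|^2}{|(g^s)'(b)|^2}\,W_{z\bar z}\circ b=-\frac{(\operatorname{Im}b)^2}{|(g^s)'(b)|^2}\,(\Delta W)\circ b .
\]
Since $b_0\notin\R$, the vectors $\partial_0b$ and $\partial_1b$ are independent over $\R$. Thus, near $0$, the map $b$ is a submersion into $\C$, that is, a projection in suitable smooth coordinates. Pullback by $b$ is therefore continuous on distributions, and the identity extends to continuous $W$ by approximation. Under our hypothesis the pullback of $\Delta W$ vanishes, so $\Delta W=0$ near $b_0$. Weyl's lemma completes the proof.
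\end{proof}

\begin{lemma}\label{on}
The function $U$ is harmonic near every $b_0\in\T\setminus\{1,-1\}$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_{b_0}$. By \eqref{norm} there is a multiple $p$ of $t^3\omega$ with $\|p-1\|_x<\epsilon$. Then (H) gives $v=\omega v_1$ with $1\sim v$ and $\deg v_1\geq3$. The imaginary part of $v_1$ on $\T$ is a non-constant trigonometric polynomial, so $v_1$ takes only finitely many real values on $\T$. Choose a real $\eta$ with $|\eta|<1/8$ such that $v_1+\eta$ has no zero on $\T$, and put $g=v+\eta\omega$. The zeros of $g$ on $\T$ are exactly those of $\omega$, and they are simple.

Take the sequence $(n_k)$ of Lemma \ref{limit} for $v$, with $n_k\geq3$, and put $h_k=t^{n_k}+\eta\omega$. On the set $\Omega=\{s:|s_0|+|s_1|+|s_2|<1/2\}$ consider
\[
\Psi_k(s)=u(h_k^s),\qquad\Psi(s)=u(g^s).
\]
Since $|\eta\omega|<1/2$ on $\T$, the monic polynomial $h_k^s$ has no zero on $\T$ for $s\in\Omega$. Surround its distinct zeros by disjoint disks missing $\T$. Then \eqref{roots} and Lemmas \ref{off} and \ref{PDE}(i) show that $\DD\Psi_k=0$ on $\Omega$. By Lemma \ref{limit}, $\Psi_k(s^{(k)})\to\Psi(s)$ whenever $s^{(k)}\to s$. As $\Psi$ is continuous, $\Psi_k\to\Psi$ locally uniformly. Hence $\DD\Psi=0$ in the sense of distributions.

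Let $b(s)$ be the zero of $g^s$ near $b_0$. In the real case the zero near $\bar b_0$ is $\overline{b(s)}$. So in both cases \eqref{roots} gives, near $s=0$,
\[
\Psi(s)=\text{const}+\nu\,U(b(s))+\Sigma(s),
\]
where $\Sigma$ is the sum of $U$ over the remaining zeros. These stay away from $\T$, so $\DD\Sigma=0$ by Lemmas \ref{off} and \ref{PDE}(i). Thus $\DD(U\circ b)=0$, and Lemma \ref{PDE}(ii) applies.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rigid}.} The function $U$ is continuous on $\C$ and harmonic off $\{1,-1\}$, so it is harmonic on $\C$. Averaging \eqref{infty} over the circle $|b|=R$ gives $U(0)=\kappa\log R+o(1)$ as $R\to\infty$. Hence $\kappa=0$. Then $U$ tends to $0$ at infinity, so $U=0$ by the maximum principle, and $u=0$ by \eqref{roots}. \qed

\section{An extension of the Costakis-Manoussos and Bourdon-Feldman theorems}

In this section $\Gamma$ is a non-empty compact subset of $\K\setminus\{0\}$. For a closed set $F$, the set $\Gamma F=\{\lambda y:\lambda\in\Gamma,\ y\in F\}$ is closed.

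\begin{theorem}\label{main}
Let $T$ be an operator on a real or complex Banach space $X$ satisfying \textup{(D)}, and let $x$ be a cyclic vector for $T$. If $J(x)$ is not a $Z$-set, then $J(x)=X$ and $T$ is hypercyclic. The same conclusion holds if we only assume that $\Gamma J(x)$ is not a $Z$-set.
\end{theorem}

\begin{proof}
The first assertion is the case $\Gamma=\{1\}$ of the second. Apply Lemma \ref{cube} to $F=\Gamma J(x)$, and replace $K$ by $\{\lambda^{-1}a:\lambda\in\Gamma,\ a\in K\}$. This gives (H). By Corollary \ref{lift} and Theorem \ref{rigid} the group $Q$ is trivial. In other words, $q(T)x\in J(p(T)x)$ for all $p,q\in\PP$. Since $x$ is cyclic, Lemma \ref{basic}(i) gives $J(z)=X$ for every $z\in X$. By Lemma \ref{basic}(iii), $T$ is hypercyclic.
\end{proof}

\begin{corollary}\label{equiv}
Let $x$ be a cyclic vector for $T$. The following are equivalent.
\begin{enumerate}
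\item[(i)] $T$ is hypercyclic;
\item[(ii)] $J(x)=X$;
\item[(iii)] $J(x)$ has non-empty interior;
\item[(iv)] $T$ satisfies \textup{(D)} and $J(x)$ is not a $Z$-set.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{basic}(iii), (i) implies (ii), which trivially implies (iii). Lemma \ref{eigen} and Proposition \ref{Z}(a) show that (iii) implies (iv). Theorem \ref{main} shows that (iv) implies (i).
\end{proof}

The equivalence of (i), (ii) and (iii) is the theorem of Costakis and Manoussos. We now turn to orbits, for which no cyclicity has to be assumed. The last step of the next proof is the known argument which, for a hypercyclic operator, shows that the non-hypercyclic vectors are topologically negligible; compare \cite[Chapter 1]{BM}.

\begin{corollary}\label{orbit}
Let $T$ satisfy \textup{(D)} and let $x\in X$. If $\overline{Orb(T,x)}$, or more generally $\Gamma\,\overline{Orb(T,x)}$, is not a $Z$-set, then $x$ is a hypercyclic vector for $T$.
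\end{corollary}

\begin{proof}
Put $F=\Gamma\,\overline{Orb(T,x)}$. By Proposition \ref{Z}, the closed linear span of the orbit has finite codimension. It is invariant, so by (D) it equals $X$. Thus $x$ is cyclic. The set $F$ is covered by $\Gamma J(x)$ and the lines $\K T^nx$, $n\geq0$. These lines are $Z$-sets, so $\Gamma J(x)$ is not a $Z$-set, again by Proposition \ref{Z}. By Theorem \ref{main}, $T$ has a hypercyclic vector $z$.

Lemma \ref{cube}, applied to $z$ and $F$, gives a non-zero polynomial $a$ with $a(T)z\in F$. Rescaling $a$, we may assume that $a(T)z\in\overline{Orb(T,x)}$. The vector $a(T)z$ is hypercyclic, because $a(T)$ commutes with $T$ and has dense range. Hence the closed invariant set $\overline{Orb(T,x)}$ equals $X$.
\end{proof}

Combining these results with Proposition \ref{Z} we obtain the following.

\begin{corollary}\label{concrete}
Let $T$ satisfy \textup{(D)}. Let $F$ be the closure of an orbit, or the set $J(x)$ of a cyclic vector $x$. Then $F=X$ in each of the following cases:
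\begin{enumerate}
\item[(i)] $F$ disconnects an open ball, or contains a sphere;
\item[(ii)] $F$ contains the graph of a continuous map as in Proposition \textup{\ref{Z}(c)}. This includes any non-empty relatively open piece of a closed affine subspace, or of a $C^1$ submanifold, of finite codimension.
\end{enumerate}
\end{corollary}

In particular, under (D), a vector which is subspace-hypercyclic in the sense of \cite{MM} for a closed subspace of finite codimension is hypercyclic.

\begin{remark}
Corollary \ref{orbit} contains the Bourdon-Feldman theorem for Banach spaces. Indeed, if $Orb(T,x)$ is somewhere dense, then $x$ is cyclic and $J(x)$ has non-empty interior, so (D) holds by Lemma \ref{eigen}. The corollary also complements \cite[Theorem B]{CEM}. By that theorem, on complex spaces, somewhere density of $\Gamma\,Orb(T,x)$ forces $x$ to be hypercyclic for all operators $T$ only when $\Gamma\T$ has empty interior. Corollary \ref{orbit} shows that, for compact $\Gamma\subset\C\setminus\{0\}$, eigenvalues of $T^*$ are the only obstruction.
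\end{remark}

\begin{remark}\label{exD}
Condition (D) cannot be omitted. Let $B$ be the backward shift on $l^2=l^2(\mathbb N)$ and let $y$ be a hypercyclic vector for $2B$. Take $T=I\oplus2B$ on $\K\oplus l^2$ and $x=1\oplus y$. Both $\overline{Orb(T,x)}$ and $J(x)$ equal the affine hyperplane $\{1\}\times l^2$. This set spans the space, so $x$ is cyclic, and it is not a $Z$-set. However, $T$ is not hypercyclic.
\end{remark}

\begin{remark}
Finite codimension cannot be relaxed in Corollary \ref{concrete}(ii). With $B$ and $y$ as above, take $T=2B\oplus\frac12B$ on $l^2\oplus l^2$ and $x=y\oplus y$. A non-zero polynomial in $\frac12B$ is a non-zero polynomial in the hypercyclic operator $2B$, so $T$ satisfies (D). Since $\|(\frac12B)^n\|\to0$, we have
\[
J(x)=l^2\oplus\{0\}\subset\overline{Orb(T,x)}.
\]
As $y$ is cyclic for $\frac12B$, it follows that $x$ is cyclic for $T$. Thus $J(x)$ is an infinite dimensional closed subspace of infinite codimension, and $T$ is not hypercyclic.
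\end{remark}

\section{Open problems}

When (D) fails, Lemma \ref{eigen} confines $J(x)$ to a level set of $|f|$. Remark \ref{exD} suggests a more precise description.\medskip

\textbf{Problem 1}.

Let $x$ be cyclic and suppose that $J(x)$ is not a $Z$-set. Is $J(x)$ a union of cosets of a closed invariant subspace of finite codimension on which $T$ is hypercyclic?\medskip

The proof of Lemma \ref{off} relies on exponential bounds for operator norms, which are not available outside normed spaces.\medskip

\textbf{Problem 2}.

Does Theorem \ref{main} hold for Fr\'echet spaces?

\end{document}
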